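\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}

\begin{document}
\begin{center}
\textbf{THE JANIK-WOSIEK ODDERON AS A GROUND STATE\\ IN FOUR DIMENSIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.5cm}
\noindent Abstract

We map the spinless three-gluon states with non-real charge $q_3$ exactly onto
three scalar particles in four dimensions, and prove that the Janik-Wosiek
state has the highest intercept among them. Its charge is the best constant in
a discrete Hardy inequality, and also the critical coupling of the
three-spoke fishnet graphs. We enclose its energy between two bounds,
$0.1643<\epsilon<0.1652$, and show that its trajectory starts as
$\epsilon\simeq(5\zeta_5/6\zeta_3)\,h(1-h)$.

\section{Introduction}
In the leading logarithmic approximation (LLA) the Odderon \cite{LN} is a
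$C$-odd state of three reggeized gluons \cite{BKP}. Its levels are labelled by
Lipatov's integral of motion $q_3$ \cite{Li93} and form two families. The one
with $q_3=0$ contains the solution of Bartels, Lipatov and Vacca \cite{BLV},
whose intercept is 1. The one with $q_3\neq0$ is our subject. Intercept and
energy are related by
\be
\alpha_O(0)=1-(3N_c\alpha_s/2\pi)\,\epsilon .
\label{int}
\ee
Janik and Wosiek (JW) \cite{JW} found numerically a level with
\be
q_3=\pm0.20526\,i,\qquad \epsilon=0.16478 .
\label{jw}
\ee
Nicolescu's review \cite{Ni99} compares this value with the variational bound
$\epsilon\le0.22269$ of Ref.~\cite{BGN}, which limits the energy from one side
only.

The Baxter operator later gave access to the rest of the spectrum
\cite{DKM,DKKM,Ko06}. De Vega and Lipatov \cite{dVL} expressed the energy
through the poles of the Baxter functions and followed the JW level
numerically up to the conformal weight $h=1$, where it vanishes; see also
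Ref.~\cite{KKM}. In all these works, as in the recent survey of levels in
Ref.~\cite{Pr26}, the ordering of the levels and the energy of the lowest one
are obtained numerically.

A second line of work concerns the four-dimensional fishnet theory \cite{GK}.
Gromov, Kazakov, Korchemsky, Negro and Sizov \cite{GKKNS} noticed that the
Baxter equation of its operator ${\rm tr}\,\phi^3$ is that of a spin-0 chain
with three sites. They obtained a quantization condition from the quantum
spectral curve, and found a critical coupling $\xi_*^3\simeq0.21$. We shall see
that this number is the one in Eq.~(\ref{jw}), because the two problems have
the same wave function. In four dimensions this function is positive, and
positivity orders the levels.

Section 2 lists the published facts that we use and states the results.
Section 3 contains the proofs.

\section{The Odderon intercept in QCD}
\subsection{What is known ?}
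We send the reference point of the conformal wave functions to infinity and
consider conformal spin $n=0$. The function $\Phi(\rho_1,\rho_2,\rho_3)$ is
then invariant under translations, rotations and cyclic permutations, and it is
homogeneous of degree $2h$, with $h=1/2+i\nu$. The norm density is
$|\partial_1\partial_2\partial_3\Phi|^2$. We set
\be
a=h(h-1),\qquad
\Lambda=\rho_{12}\rho_{23}\rho_{31}\partial_1\partial_2\partial_3 .
\ee
The antiholomorphic partner of $\Lambda$ is $\bar\Lambda=-\Lambda^\dagger$. The
eigenvalues of the two operators are $b$ and $\bar b=-b^*$, and $q_3=\pm ib$.
Throughout, $b\ne0$.

The permutation $P$ of two gluons changes the sign of $b$ and preserves the
energy. The Odderon $\Phi+P\Phi$ and the $C$-even state $\Phi_a=\Phi-P\Phi$ are
therefore degenerate, and we may work with $\Phi_a$. On antisymmetric functions
the hamiltonian is $H=(H_{12}+H_{23}+H_{31})/3$, with the dipole kernel
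\cite{BLV2}
\be
H_{12}\Phi=\int\frac{d^2\rho}{2\pi}\,
\frac{|\rho_{12}|^2}{|\rho-\rho_1|^2|\rho-\rho_2|^2}
\big[\Phi(\rho_1,\rho_2,\rho_3)-\Phi(\rho,\rho_2,\rho_3)
-\Phi(\rho_1,\rho,\rho_3)\big].
\label{dip}
\ee
We take four facts from the literature without rederiving them.

(a) $\Lambda$ is normal and commutes with $H$. At fixed $h$ its non-zero
spectrum is discrete, and the eigenfunctions are the single-valued solutions of
$\Lambda\Phi=b\Phi$, $\bar\Lambda\Phi=\bar b\Phi$. The levels, counted with
multiplicity, move continuously with $\nu$ \cite{JW,DKM,DKKM}.

(b) Near $z=\rho_{12}/\rho_{32}=0$ these solutions have the form \cite{JW,Ko06}
\be
\Phi=|\rho_{32}|^{2h}\big[\gamma_1F_1\bar F_1+\gamma_2F_2\bar F_2
+\gamma_3(F_2\bar F_3+F_3\bar F_2)\big].
\label{loc}
\ee
Here $F_1/z^h$, $F_2/z$ and $F_3-F_2\ln z$ are power series in $z$, and
$\bar F_i$ is $F_i$ with $(z,b)$ replaced by $(\bar z,\bar b)$.

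(c) Let $\theta=w\partial_w$ and $g=w/(1-w)^2$. To each level corresponds a
single-valued function $Q(w,\bar w)$, $w\neq0,1$, which satisfies
\be
\theta^3(Q/g)=(a\theta+b)Q,\qquad
\bar\theta^3Q=\bar g\,(a\bar\theta+\bar b)Q .
\label{Qeq}
\ee
Its behaviour at $w\to0$ gives the energy:
\be
Q\simeq w\big[\tfrac12\ln^2|w|^2+p_1\ln|w|^2+p_2\big],\qquad
6\epsilon=\Re\,[p_1(b)+p_1(-b)] .
\label{Qen}
\ee
The argument $-b$ refers to the state $P\Phi$. These are Eqs.~(3.3), (3.11) and
(3.14) of Ref.~\cite{DKKM} for $s=0$, $\bar s=1$, $E_3=6\epsilon$.

(d) The JW state exists: there is a level at $\nu=0$ with real $b$ and
$0<b<0.2053$ \cite{JW}.

\subsection{The results}
Write $\delta^2u(v)=u(v+1)-2u(v)+u(v-1)$. The Baxter equation
\be
\delta^2u=Vu,\qquad V(v)=a/v^2+b/v^3 ,
\label{bax}
\ee
has two solutions $u_\pm(v;b)$ defined by
\be
u_+=v^h\,[1+O(1/v)],\qquad u_-=v^{1-h}\,[1+O(1/v)],\qquad v\to+\infty .
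\ee
They are entire in $b$ and analytic for $0<\Re h<1$, $\Re v>-1$. At $h=1/2$
they coincide and are denoted by $u$. A prime on these functions means
$\partial_v$.

\textit{First}, every level with $n=0$ and non-real $q_3$ satisfies, for all
$\nu$,
\be
\epsilon\ge\epsilon_{JW},\qquad |q_3|\ge b_1 ,
\label{R1}
\ee
and the energy bound is reached only by the JW state. This class contains all
the $n=0$ solutions with imaginary $q_3$, which are those retained in
Ref.~\cite{JW}.

\textit{Second}, the JW charge $b_1$ is the largest number $b$ for which
\be
\sum_{k\ge1}|\varphi_k-\varphi_{k-1}|^2\ \ge\
\sum_{k\ge1}\Big(\frac1{4k^2}+\frac b{k^3}\Big)|\varphi_k|^2
\label{hardy}
\ee
holds for all finite sequences with $\varphi_0=0$. For $b=0$ this is Hardy's
inequality, which is known to admit positive remainders \cite{KPP}. The energy
is
\be
\epsilon_{JW}=\frac1{12\,b_1}-\frac23\,\frac{u'(0;b_1)}{u(0;b_1)} ,
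\label{R2}
\ee
and
\be
0.2052<b_1<0.2053,\qquad 0.1643<\epsilon_{JW}<0.1652 .
\label{R3}
\ee

\textit{Third}, the JW trajectory continues analytically to the whole interval
$0<h<1$. There it coincides with the spectrum of ${\rm tr}\,\phi^3$ in the
fishnet theory, with $b^2=\xi^6$ and $\Delta=2h+1$. As $h\to1$,
\be
b^2=\frac{h(1-h)}{6\zeta_3}+O(a^2),\qquad
\epsilon=\frac{5\zeta_5}{6\zeta_3}\,h(1-h)+O(a^2),
\label{R4}
\ee
where $\zeta_k$ are the values of Riemann's function.

\section{Calculation of the intercept}
\subsection{Why four dimensions ?}
Let $R$ be the reflection $\rho_k\to\bar\rho_k$ and let $S$ be the oriented
area of the triangle $(\rho_1,\rho_2,\rho_3)$. To a level we attach the
function
\be
\Psi=(\Phi_a-R\Phi_a)/S .
\ee
It is non-zero exactly when $\Re b\neq0$, that is, when $q_3$ is not real.
Indeed, $R$ exchanges $b$ and $\bar b$ in Eq.~(\ref{loc}) and keeps the
$\gamma_i$. There are three cases.
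\begin{itemize}
\item[-] If $b$ is imaginary, then $\bar b=b$ and $\Phi$ is even, so $\Psi=0$.
\item[-] If $b$ is real, $RP$ acts on the three terms of Eq.~(\ref{loc}) by a
triangular matrix with unit diagonal. Being an involution, it is the identity.
Hence $\Phi_a=\Phi-R\Phi$ is odd.
\item[-] Otherwise $\Phi_a$ and $R\Phi_a$ have different eigenvalues of
$\Lambda^2$ and are independent.
\end{itemize}

The function $\Psi$ depends symmetrically on the three sides of the triangle.
We can therefore regard it as a function of three points $x_i\in\mathbb R^4$,
homogeneous of degree $2h-2$. A real-analytic function which is odd under $R$
is divisible by $S$. So $\Psi$ is smooth at distinct points, collinear ones
included. Near $x_{12}=0$, Eq.~(\ref{loc}) shows that it is a combination of
$1$, $|x_{12}|^{2h}$ and $x_{12}^2\ln x_{12}^2$ with smooth coefficients. In
particular $\Psi$ is H\"older continuous on the compact set of shapes
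$L^2\equiv x_{12}^2+x_{23}^2+x_{31}^2=1$.

Let $t$ be the coordinate of $x_1$ along the line $(x_2,x_3)$ and $r$ its
distance from this line. On $\Psi$ the four-dimensional Laplacian is
$\Box_1=\partial_t^2+r^{-1}\partial_r^2\,r$. Since $S=r|x_{23}|/2$,
\be
4\partial_1\bar\partial_1(S\Psi)=S\,\Box_1\Psi .
\ee
Applying this to each point, we turn $\Lambda\bar\Lambda\Phi=-|b|^2\Phi$ into
\be
\prod_{i=1}^3(-\Box_i/4)\,\Psi=\frac{|b|^2\,\Psi}{x_{12}^2x_{23}^2x_{31}^2}.
\label{box}
\ee
The singular terms of $\Psi$ are $O(|x_{12}|)$, too weak to produce a delta
function at $x_{12}=0$. Homogeneity excludes one at $L=0$. Thus
Eq.~(\ref{box}) holds for distributions.

Now introduce
\be
(K\Psi)(x)=\int\prod_{i=1}^3\frac{d^4y_i}{\pi^2(x_i-y_i)^2}\
\frac{\Psi(y_1,y_2,y_3)}{y_{12}^2y_{23}^2y_{31}^2},
\label{K}
\ee
acting on continuous symmetric functions of the sides, of degree $2h-2$. We
count powers, allowing two of the $x_i$ to coincide. The degree of convergence
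is $2-2\Re h$ when all the $y_i$ are large. It is at least $2\Re h$ when they
all coalesce, and at least 2 in every other region. The integral therefore
converges for $0<\Re h<1$, uniformly in the shape. It still does so if one
factor $|x_i-y_i|^{-2}$ is replaced by $|x_i-y_i|^{-2-\kappa}$ with small
$\kappa>0$. Consequently $K$ maps bounded functions of the shape to H\"older
functions. It is compact, and it is analytic in $h$.

The difference $\Psi-|b|^2K\Psi$ is annihilated by $\Box_1\Box_2\Box_3$ and is
$O(1/L)$. Smear it with test functions in two of the points and apply
Liouville's theorem in the third. Doing this for each point in turn gives
\be
\Psi=|b|^2K\Psi .
\label{KP}
\ee
Conversely, for $\Re h=1/2$ a continuous solution of Eq.~(\ref{KP}) gives a
normalizable eigenfunction $S\Psi$ of $\Lambda^\dagger\Lambda$. By (a), it is a
combination of levels with this value of $|b|$ and with $\Re b\ne0$.

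The hamiltonian lifts in the same way. We insert $S\Psi$ in Eq.~(\ref{dip}) and
use
\[
S(\rho_1,\rho_2,\rho_3)=S(\rho,\rho_2,\rho_3)+S(\rho_1,\rho,\rho_3)
+S(\rho_1,\rho_2,\rho).
\]
The last area integrates to zero, by reflection in the line $(\rho_1,\rho_2)$.
In the term with the first area we add the contributions of $\rho$ and of its
mirror image in the line $(\rho_2,\rho_3)$. Let $r'$ be the distance of $\rho$
from that line, and $t$ its separation from $\rho_1$ along it. The factor
$|\rho-\rho_1|^{-2}$ and the ratio of the areas then combine into
\be
\frac{r'}{r}\left[\frac1{t^2+(r-r')^2}-\frac1{t^2+(r+r')^2}\right]
=\frac{r'^2}{\pi}\int\frac{d\Omega}{|y-x_1|^4}.
\ee
Here $y\in\mathbb R^4$ runs over the 2-sphere of radius $r'$ around the line,
and $d^4y=r'^2dr'dt\,d\Omega$. The second area is treated alike. The result is
\be
H\Psi=\frac1{6\pi^2}\sum_{i\ne j}\int d^4y\,
\frac{x_{ij}^2}{|y-x_i|^4|y-x_j|^2}\,\big[\Psi-\Psi|_{x_i\to y}\big].
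\label{H4}
\ee
For $0<\Re h<1$ this maps H\"older functions to continuous ones. The terms with
$x_{ij}\to0$ tend to zero. The equation $H\Psi=\epsilon\Psi$ holds at every
point, since the Liouville argument also excludes a remainder of zero norm.

Both kernels, (\ref{K}) and (\ref{H4}), are positive. By the Krein-Rutman
theorem \cite{KR}, for real $0<h<1$ the largest eigenvalue $1/\lambda(h)$ of
$K$ is simple and isolated, and its eigenfunction $\Psi_h$ is strictly
positive. Both are analytic near this interval. For $h=1/2+i\nu$,
Eq.~(\ref{KP}) gives $|\Psi|\le|b|^2K|\Psi|$. At the maximum of
$|\Psi|/\Psi_{1/2}$ this implies
\be
|b|^2\ge\lambda(1/2).
\label{blow}
\ee

\subsection{The quantization condition}
We now solve the single-valuedness problem (c) for $\nu\ne0$. Let $\eta$ be a
formal parameter with $\eta^3=0$, and let $\langle F\rangle$ be the coefficient
of $\eta^2$ in $F$. The three solutions of the first equation (\ref{Qeq}) are
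generated by
\be
Y(w;\eta,b)=\sum_{k\ge1}w^{k+\eta}\
\frac{u_+(k+\eta;b)\,u_-(\eta;b)-u_-(k+\eta;b)\,u_+(\eta;b)}{2h-1}.
\label{Y}
\ee
Indeed, the coefficients obey Eq.~(\ref{bax}) and vanish at $k=0$. They equal 1
at $k=1$, because the Casoratian of $u_+$ and $u_-$ is $2h-1$. Likewise, the
solutions of $\theta^3Z=g(a\theta+b)Z$ are generated by
$Z(w;\eta,b)=w^\eta(1+\dots)$, with $\theta^3Z=(a\eta+b)Y$. By
Eq.~(\ref{Qen}),
\be
Q=\langle p(\eta)\,Y(w;\eta,b)\,Z(\bar w;\eta,\bar b)\rangle,\qquad
p(\eta)=1+p_1\eta+p_2\eta^2 .
\ee

Near $w=1$ we expand in solutions of definite monodromy,
\[
Y=\sum_\sigma A_\sigma(\eta;b)\,e_\sigma,\qquad
Z=\sum_\sigma\tilde A_\sigma(\eta;b)\,f_\sigma,\qquad \sigma=+,-,0,
\]
where $e_0$ and $f_0$ are regular. The large-$k$ terms of Eq.~(\ref{Y}) give
\be
A_\pm=u_\pm(\eta;b),\qquad \tilde A_\pm=(a\eta+b)\,u_\pm(\eta;b).
\ee
With $\tau=-\ln w$, the corresponding normalizations are
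\be
e_+\simeq-\frac{\Gamma(2-h)}{2h-1}\,\tau^{h-2},\qquad
f_-\simeq\frac{\Gamma(1+h)\,\tau^{2-h}}{(2h-1)h(1-h)(2-h)} ,
\label{ef}
\ee
and $e_-$, $f_+$ follow by $h\to1-h$. The three monodromy eigenvalues are
distinct. Hence $Q$ is single-valued only if, for some constants
$\beta_\sigma$,
\be
\langle p\,A_\sigma(\eta;b)\,\tilde A_{\sigma'}(\eta;\bar b)\rangle
=\beta_\sigma\delta_{\sigma\sigma'} .
\label{sv}
\ee

The equations for $Y$ at $b$ and for $Z$ at $-b$ are adjoint to each other.
With $F=Y/g$, the expression
\be
B(Y,Z)=Z\,\theta^2F-\theta Z\,\theta F+F\,\theta^2Z-aYZ
\ee
is therefore independent of $w$. At $w\to0$, for two independent parameters
$\eta$ and $\eta'$, it equals $\eta^2-\eta\eta'+\eta'^2$. At $w\to1$, monodromy
leaves only the terms $B_\sigma=B(e_\sigma,f_{-\sigma})$, and Eq.~(\ref{ef})
gives
\be
B_+=-B_-=\frac{\pi}{(2h-1)\sin\pi h}.
\ee
Since $\eta^2+\eta\eta'+\eta'^2$ is the reproducing kernel of
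$\langle\,\cdot\,\rangle$, the equality of the two evaluations means that
\be
\langle A_\sigma(\eta;b)\,\tilde A_{-\sigma'}(-\eta;-b)\rangle
=\delta_{\sigma\sigma'}/B_\sigma
\label{dual}
\ee
for any $b$. Equations (\ref{sv}) and (\ref{dual}) both describe dual bases of
the three-dimensional space of polynomials in $\eta$. A dual basis is unique,
so
\begin{align}
p(\eta)\,\tilde A_\sigma(\eta;\bar b)
 &=\beta_\sigma B_\sigma\,\tilde A_{-\sigma}(-\eta;-b),\label{I}\\
p(\eta)\,A_\sigma(\eta;b)
 &=\beta_\sigma B_{-\sigma}\,A_{-\sigma}(-\eta;-\bar b).\label{II}
\end{align}
As $p$ is invertible, $\beta_\sigma\ne0$.

We put $\eta=0$, eliminate $\beta_\pm$, and use
$u_\pm(0;\bar b)=u_\mp(0;-b)^*$. This gives
\be
\Re\,[\,b\,u_+(0;b)\,u_-(0;-b)\,]=0,\qquad
\Re\,[\,b\,u_-(0;b)\,u_+(0;-b)\,]=0 .
\label{qc}
\ee
For real $b$ these reduce to
$u_+(0;b)u_-(0;-b)+u_-(0;b)u_+(0;-b)=0$, which is the fishnet quantization
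condition of Ref.~\cite{GKKNS}.

For real $b$ we also obtain the energy. Now $-\bar b=b$, so Eq.~(\ref{II})
shows that $u_\pm(0;b)$ could vanish only together, which their Casoratian
forbids. The logarithmic derivatives of Eqs.~(\ref{II}) and (\ref{I}) at
$\eta=0$ are
\[
p_1(b)=-\partial_v\ln(u_+u_-)\big|_{v=0},\qquad p_1(b)-2a/b=p_1(-b).
\]
From Eq.~(\ref{Qen}) we conclude that, for either sign of $b$,
\be
3\epsilon=-\frac ab-\partial_v\ln\big[u_+(v;b)\,u_-(v;b)\big]\Big|_{v=0}.
\label{en}
\ee

\subsection{The Hardy constant}
In this subsection $h=1/2$ and $a=-1/4$. The inequality (\ref{hardy}) defines
the Sturm-Liouville problem
\be
-\delta^2\varphi_k-\frac{\varphi_k}{4k^2}=b\,\frac{\varphi_k}{k^3},\qquad
\varphi_0=0 .
\label{SL}
\ee
Its solutions behave as $\sqrt k$ and $\sqrt k\ln k$, and the first is the one
in the closure of the finite sequences. The eigenvalues $b_1<b_2<\dots$ are
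thus the zeros of $u(0;-b)$, and $b_1$ is the best constant in
Eq.~(\ref{hardy}). By Sturm's theorem, the number of eigenvalues below $b$ is
the number of sign changes of $u(k;-b)$, $k\ge0$.

To locate $b_1$ we approximate $u$ by
$\hat u=\sqrt v\,(1+c_1/v+\dots+c_4/v^4)$, where
\be
c_1=b,\quad c_2=\tfrac14\big(b^2+\tfrac5{64}\big),\quad
c_3=\tfrac b9\big(c_2-\tfrac{35}{64}\big),\quad
c_4=\tfrac1{16}\big(bc_3-\tfrac{315}{64}c_2+\tfrac{21}{512}\big).
\ee
Take $|b|=0.2052$ or $0.2053$, and $v\ge6$. We expand the residual
$\varrho=\delta^2\hat u-V\hat u$ by the binomial series. The moduli of the first
uncancelled terms add up to less than $0.31v^{-13/2}+0.53v^{-15/2}$. In each
series, a further term is less than $0.06$ times the preceding one. Hence
\[
|\varrho|\le0.43\,v^{-13/2},\qquad |\varrho'|\le3\,v^{-15/2}.
\]
On decaying functions the inverse of $\delta^2$ is
\be
(Tf)(v)=\sum_{k\ge1}k\,f(v+k).
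\ee
It satisfies $Tv^{-s-2}\le v^{-s}/[s(s+1)]$, because
$\delta^2v^{-s}\ge s(s+1)v^{-s-2}$. The error $d=u-\hat u$ solves
$d=T(Vd-\varrho)$, with $v^2|V|<0.29$ and $v^3|V'|<0.61$. This equation and its
derivative are contractions, and they give
\be
|d|\le0.018\,v^{-9/2},\qquad |d'|\le0.09\,v^{-11/2}.
\label{err}
\ee

Starting from $\hat u$ and $\hat u'$ at $v=7$ and $v=6$, six steps of
Eq.~(\ref{bax}) and of its derivative lead to the following values.
\begin{center}
\begin{tabular}{c|ccc}
$b$ & $u(0;-b)$ & $u(0;b)$ & $u'(0;b)$\\ \hline
0.2052 & $+0.000089$ & 0.82136 & 0.29749\\
0.2053 & $-0.000062$ & 0.82161 & 0.29707
\end{tabular}
\end{center}
The errors propagate as $d(0)=Y_7\,d(6)-Y_6\,d(7)$, where $Y_k$ solves
Eq.~(\ref{bax}) with $Y_0=0$, $Y_1=1$. For $-b$ one has $0<Y_6<Y_7<3.2$. For
$+b$ one has $0<Y_k\le k$, and the derivatives of $Y_6$ and $Y_7$ under a shift
of $v$ are less than $1.2$ in modulus. By Eq.~(\ref{err}), the errors are below
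$3\cdot10^{-5}$ for $u(0;-b)$ and below $7\cdot10^{-5}$ for the other entries.
In both rows $u(k;-b)>0.8$ for all $k\ge1$. Therefore
\be
0.2052<b_1<0.2053\le b_2 .
\label{b1}
\ee

\subsection{Which level is the lowest ?}
Let $\dot u=\partial_hu_+|_{h=1/2}$. Since $da/dh=0$ there, $\dot u$ is the
solution of Eq.~(\ref{bax}) which behaves as $\sqrt v\ln v$, and
$u_\pm=u\pm i\nu\dot u+O(\nu^2)$. Define
\be
D(b)=u(0;b)\,u(0;-b),\qquad m(b)=\dot u(0;b)/u(0;b).
\ee
Consider a level at $\nu=0$. By (a) it is a limit of levels with $\nu\ne0$. We
take the sum of the two conditions (\ref{qc}), and their difference divided by
$\nu$. In the limit we find that either $D(b)=0$, or $bD(b)$ is imaginary and
\be
\Re\,[m(b)-m(-b)]=0 .
\label{mm}
\ee

The sequence $\chi_k(b)=\dot u(k;b)-m(b)u(k;b)$ vanishes at $k=0$. The
Casoratian of $\dot u$ and $u$ is 1, so summation by parts gives
\be
m(b)-m(b')=(b-b')\sum_{k\ge1}\chi_k(b)\chi_k(b')/k^3 .
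\ee
With $b'=b^*$ this shows that $m$ is a Herglotz function. Its poles are at
$-b_k$. Its partial-fraction expansion, with constants $\mu_0\ge0$ and
$\mu_k>0$, yields
\be
\Re\,[m(b)-m(-b)]=2\Re b\,\Big[\mu_0+\sum_{k\ge1}\mu_k\,
\frac{b_k^2-|b|^2}{|b_k^2-b^2|^2}\Big].
\ee
The bracket is positive for $|b|\le b_1$, $b\neq\pm b_1$. It follows that a
level at $\nu=0$ with $\Re b\ne0$ has either $b=\pm b_1$ or $|b|>b_1$.

The JW state has real $b$, so $bD(b)$ is real and must vanish. By (d) and
Eq.~(\ref{b1}), its charge is $b_1$. Equation (\ref{blow}) then gives
$\lambda(1/2)\le b_1^2$. On the other hand, $\Psi_{1/2}$ is a combination of
levels with $\Re b\neq0$, so that $\lambda(1/2)\ge b_1^2$. Thus
\be
\lambda(1/2)=b_1^2 .
\ee
This eigenvalue is simple. The JW level is therefore simple too, and its
four-dimensional wave function is the positive function $\Psi_{1/2}$. In
particular $H\Psi_{1/2}=\epsilon_{JW}\Psi_{1/2}$.

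Now take any level with $\Re b\ne0$ and any $\nu$. The ratio
$|\Psi|/\Psi_{1/2}$ is a continuous function of the shape and attains its
maximum at some triangle. We normalize $\Psi$ so that $\Psi=\Psi_{1/2}$ at this
triangle. Then $\Re\Psi\le\Psi_{1/2}$ everywhere, and Eq.~(\ref{H4}) gives, at
the same triangle,
\be
\epsilon\,\Psi_{1/2}=\Re\,H\Psi\ \ge\ H\Psi_{1/2}=\epsilon_{JW}\Psi_{1/2}.
\ee
Equality requires $\Psi=\Psi_{1/2}$ on all the triangles obtained by moving one
vertex. These are again maxima, and three moves reach every triangle. So
equality holds only for the JW state. Together with Eq.~(\ref{blow}), this
proves Eq.~(\ref{R1}).

The reflection $R$ makes the spectrum of $b^2$ symmetric under complex
conjugation. The simple level $b_1^2$ therefore stays real for small $\nu$, and
Eq.~(\ref{en}) applies to it. The limit $\nu\to0$ with $b>0$ gives
Eq.~(\ref{R2}).

It remains to bound the ratio $u'/u$ between the two rows of the table. Let
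$b_k(v)$ be the eigenvalues of Eq.~(\ref{SL}) with $k$ replaced by $k+v$ in the
coefficients. They increase with $v\ge0$, by the min-max principle. The
standard identity between the Jost function and the Fredholm determinant reads
\[
u(v;b)=u(v;0)\prod_{k\ge1}\big(1+b/b_k(v)\big).
\]
For $v>0$, the quotient $u(v;b)/u(0;b)$ is thus non-increasing in $b>0$, and so
is $u'(0;b)/u(0;b)$. The table and its errors give
\[
0.36145<\frac{u'(0;b_1)}{u(0;b_1)}<0.36231,\qquad
0.60886<\frac1{8b_1}<0.60917 .
\]
Inserting these in Eq.~(\ref{R2}) completes the proof of Eq.~(\ref{R3}).

\subsection{The trajectory near $h=1$}
For small $\nu$ the JW level has $b^2=\lambda(h)$ and wave function $\Psi_h$.
The equation $H\Psi_h=\epsilon(h)\Psi_h$ and Eq.~(\ref{en}) are analytic in
$h$. They therefore extend to the interval $0<h<1$, with
$b=\pm\sqrt{\lambda(h)}$.

The operator $K$ is the graph-building operator of the fishnet theory with
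three spokes \cite{GK,GKKNS}. The dimension $\Delta$ of ${\rm tr}\,\phi^3$ is
fixed by $\xi^6K\Psi=\Psi$, with $\Psi$ of degree $\Delta-3$. Hence
$\xi^6=\lambda(h)$ and $\Delta=2h+1$. The critical point $\Delta=2$ is $h=1/2$,
so that
\be
\xi_*^3=b_1 .
\ee

When $h\to1$, only the region of large $y_i$ in Eq.~(\ref{K}) becomes
divergent. Thus $KL^{2h-2}/L^{2h-2}=C/(1-h)+O(1)$ uniformly in the shape, with
a constant $C>0$. By positivity, $1/\lambda(h)$ lies between the extreme values
of this ratio. It follows that $a=O(b^2)$.

The solution $u_-$ is analytic at $h=1$. The solution $u_+$ has a pole there,
which comes from the coefficient $c=b/(2-2h)$ of $v^{h-1}$. The combination
$u_0=u_+-cu_-$ is analytic, since its leading terms are
$v^h+c\,(v^{h-1}-v^{1-h})$. Iterating Eq.~(\ref{bax}) we obtain
\be
u_-=1+bs_1+b^2s_2+a\,\ell+O(b^3),\qquad u_0=v+b\,\ell+O(b^2).
\ee
Here $s_1=Tv^{-3}$ and $s_2=T(v^{-3}s_1)$. The function $\ell\simeq-\ln v$
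solves $\delta^2\ell=v^{-2}$, so that $\ell'=-2s_1$. At $v=0$ one has
$s_1=\zeta_2$, $s_1'=-3\zeta_3$ and
\be
s_2'=-3\sum_{0<k<l}\Big(\frac1{k^3l^2}-\frac1{kl^4}\Big)
=-\frac{15}2\zeta_5+3\zeta_2\zeta_3 .
\ee
We used Euler's values $\frac92\zeta_5-2\zeta_2\zeta_3$ and
$2\zeta_5-\zeta_2\zeta_3$ of the two sums. Therefore, at $v=0$,
\begin{align*}
u_-'/u_-&=-3\zeta_3b-2\zeta_2a
 +\big(6\zeta_2\zeta_3-\tfrac{15}2\zeta_5\big)b^2+O(b^3),\\
u_0/u_-&=O(b),\qquad (u_0/u_-)'=1-3\zeta_2b+O(b^2).
\end{align*}
We write $u_+u_-=cu_-^2\,[1+u_0/(cu_-)]$, with $1/c=-2a/(hb)$. Equation
(\ref{en}) becomes
\be
3\epsilon=\Big(\frac ab+6\zeta_3b\Big)(1-2\zeta_2b)+15\zeta_5b^2+O(b^3).
\ee
The right-hand side is a power series in $b$ and $a/b$, and the equation holds
for both signs of $b$. Its odd part gives $a=-6\zeta_3b^2+O(b^4)$. Its even part
gives $\epsilon=5\zeta_5b^2+O(b^4)$. This proves Eq.~(\ref{R4}).

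The first of these relations reproduces the wheel graph with three spokes,
which checks the correspondence. Conversely, the higher fishnet orders
\cite{GKKNS,KZ26} now become results on the Odderon. For example,
$\Delta=3-12\zeta_3\xi^6+(189\zeta_7-144\zeta_3^2)\xi^{12}+\dots$ gives
\be
|q_3|^2=\frac{h(1-h)}{6\zeta_3}
+\frac{21\zeta_7-8\zeta_3^2}{48\zeta_3^3}\,h^2(1-h)^2+O(a^3).
\ee
At $h=1/2$ these two terms give $|q_3|=0.2046$, and the single term
(\ref{R4}) gives $\epsilon=0.180$. Both are close to Eq.~(\ref{jw}). These two
numbers are only illustrations: we have not proved that the series converge at
$h=1/2$, and the bounds (\ref{R3}) do not depend on them.

\section{Conclusions : what remains open}
For spinless states with non-real $q_3$ the Odderon problem is a ground-state
problem with a positive kernel. The highest intercept in this class is that of
the JW state, and by Eq.~(\ref{int}) it obeys
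\be
1-0.2478\,\frac{N_c\alpha_s}{\pi}<\alpha_O(0)<1-0.2464\,\frac{N_c\alpha_s}{\pi}.
\ee
These bounds confirm the numerical value (\ref{jw}) and replace the one-sided
variational estimate. They apply equally to the degenerate $C$-even
three-gluon state. The solution with $q_3=0$ \cite{BLV} belongs to the other
family and lies higher.

Our ordering argument does not cover the levels with $n\ne0$ or with real
$q_3$, for which we have no four-dimensional scalar wave function. The evidence
that their intercepts are lower remains numerical \cite{DKKM,Ko06,Pr26}. It
would also be useful to know the further coefficients of $\epsilon(h)$, which
Eq.~(\ref{en}) determines as nested sums, and the radius of convergence of this
series.

\end{document}
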